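\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\gha}{{\gamma\hookrightarrow\alpha}}

\begin{document}

\title[Cohen-Macaulay Modules on Quiver Determinantal Varieties]{Maximal Cohen-Macaulay Modules on Quiver Determinantal Varieties}
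\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every quiver determinantal variety supports a maximal Cohen-Macaulay module, resolved by a twisted Kempf-Lascoux-Weyman complex. The quiver and the dimension vectors are arbitrary, and flags of subrepresentations are allowed. For source-sink quivers the module can be taken to be Ulrich. For generalized Kronecker quivers it can also be taken of rank one, and we determine exactly which line bundles give maximal Cohen-Macaulay modules. This replaces a sufficient condition of Fei by a necessary and sufficient one. As an application, every hyper-polynomial of quiver type is the determinant of a matrix of linear forms.
\end{abstract}

\maketitle

\section*{Introduction}
Throughout, $k$ is an algebraically closed field of characteristic $0$, and $Q$ is a finite quiver, possibly with loops and oriented cycles. Given dimension vectors $\alpha=\gamma+\beta$, the representations in $\Rep_\alpha(Q)$ that contain a subrepresentation of dimension $\gamma$ form the \emph{quiver determinantal variety} $\Rep_\gha(Q)$. It is the image of a vector bundle $Z$ over a product $X$ of Grassmannians under a projective map $q$. Each vector bundle $\mc V$ on $X$ therefore gives a Kempf-Lascoux-Weyman complex $F_\bullet(\mc V)$ with homology supported on $\Rep_\gha(Q)$.

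These varieties are often not normal, and the untwisted complex may have terms in negative degree. Fei \cite{F1} asked for twists that resolve a maximal Cohen-Macaulay module. For the $m$-arrow Kronecker quiver $K_m$, the line bundles on $X$ are indexed by \emph{line weights} $\omega=(w_1;w_2)\in\mathbb Z^2$, and there is a duality
$$\omega^\vee=(m\beta_2-\alpha_1-w_1;\ m\gamma_1-\alpha_2-w_2).$$
By \cite[Theorem 0.1]{F1}, the twisted complex $F^\omega_\bullet$ resolves such a module if $\hom_{K_m}(\gamma,\beta)=0$ and both $\omega$ and $\omega^\vee$ lie in the disc of radius $\sqrt8$ around $(\beta_1,\gamma_2)$, with a side condition on the boundary. This forces $|m\beta_2-\alpha_1-2\beta_1|\leqslant4$, so for most dimension vectors no weight qualifies. Both the existence of a good weight and a sharp criterion were left open there.

Existence is known in some other cases. Tensor complexes \cite{BEKS} cover $K_m$ with $\gamma_1=\beta_2=1$, and ordinary determinantal rings have Ulrich modules of rank one \cite{BRW}. Extending work of Sutar \cite{Su}, L\H{o}rincz and Weyman \cite{LW} proved that the untwisted complex has no negative terms for Dynkin and extended Dynkin quivers. One cannot appeal to a general principle, because counterexamples to the small Cohen-Macaulay conjecture and to the existence of Ulrich sheaves have recently appeared \cite{O,An}.

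We prove existence with no hypothesis at all. It costs little to work with a \emph{flag type} $0=\gamma^0\leqslant\gamma^1\leqslant\dots\leqslant\gamma^r=\alpha$. Put $\beta^i=\gamma^i-\gamma^{i-1}$, and let $Y\subseteq\Rep_\alpha(Q)$ consist of the representations with a flag of subrepresentations of this type. Now $X$ is a product of partial flag varieties, with universal subbundles $\mc S^i_v$. Writing $\ip{-,-}$ for the Euler form and $1_v$ for the unit vector at the vertex $v$, we set
\begin{equation}\label{eq:L}
\mc L=\bigotimes_{v\in Q_0}\bigotimes_{i=1}^r(\det\mc S_v^{i-1})^{\ip{1_v,\beta^i}}.
\end{equation}

\begin{theorem}\label{T:1}
Let $Q$ and the flag type be arbitrary.
\begin{enumerate}
\item There is a homogeneous bundle $\mc V$ on $X$ such that $F_\bullet(\mc V)$ is the minimal free resolution of a maximal Cohen-Macaulay module on $Y$.
\item If $q:Z\to Y$ is generically finite, one can take $\mc V=\mc L$. The module then has rank $\deg q$.
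\item If every vertex is a source or a sink, $\mc V$ can be chosen so that a homological shift of $F_\bullet(\mc V)$ is the linear resolution of an Ulrich module on $Y$. In the situation of \textup{(2)}, the complex $F_\bullet(\mc L)$ is itself linear.
\end{enumerate}
\end{theorem}

The exponents in \eqref{eq:L} come from the theory of semi-invariants. Derksen, Schofield and Weyman \cite{DSW} used weights of this form to count subrepresentations when $\ip{\gamma,\beta}=0$. We use them when subrepresentations need not exist. For Kronecker quivers the result takes the following form.

\begin{theorem}\label{T:2}
Suppose that $\Rep_\gha(K_m)\neq\Rep_\alpha(K_m)$. After replacing $\gamma$ by a smaller vector that defines the same variety, we may assume $\hom_{K_m}(\gamma,\beta)=0$. Under this assumption $q$ is birational, and for
$$\omega=(m\beta_2-\beta_1;\ -\beta_2)$$
the complex $F^\omega_\bullet$ is the linear resolution of a rank one Ulrich module on $\Rep_\gha(K_m)$.
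\end{theorem}

We also find all the good line weights. Definition \ref{D:iota} attaches to $\omega$ a number $\iota(\omega)\in\mathbb Z\cup\{\infty\}$. It is a minimum of at most $(\gamma_1+1)(\beta_2+1)$ explicit integers, and it involves no Kronecker coefficients.

\begin{theorem}\label{T:3}
For all $m,\gamma,\beta$ and every line weight $\omega$, we have $\min\{i\mid F_i^\omega\neq0\}=\iota(\omega)$. The complex $F^\omega_\bullet$ resolves a maximal Cohen-Macaulay module on $\Rep_\gha(K_m)$ if and only if
$$0\leqslant\iota(\omega)<\infty\quad\text{and}\quad\iota(\omega^\vee)\geqslant-\hom_{K_m}(\gamma,\beta).$$
\end{theorem}

Section \ref{S:flag} contains the vanishing lemma behind Theorem \ref{T:1}, and Section \ref{S:Qdet} the geometry of $q$. Theorems \ref{T:1} and \ref{T:2} are proved in Section \ref{S:Main}, and Theorem \ref{T:3} in Section \ref{S:Kron}. The last section treats hypersurfaces and orbit closures. We do not consider the tensor varieties of \cite[Section 6]{F1}.

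\section{Vector Bundles on Flag Varieties}\label{S:flag}
We write $S^\kappa$ for Schur functors. Let $\mc R$ be a bundle of rank $n$, and let $\pi$ be the projection from the Grassmann bundle $\Gr(s,\mc R)$, with universal subbundle $\mc S$. We need two cases of Bott's theorem \cite[Section 4.1]{W}. For a weakly decreasing $\kappa\in\mathbb Z^s$,
\begin{equation}\label{eq:Bott}
R\pi_*S^\kappa\mc S^*=\begin{cases}S^\kappa\mc R^*\ \text{ in degree }0&\text{if }\kappa_s\geqslant0,\\ 0&\text{if }-(n-s)\leqslant\kappa_s<0.\end{cases}
\end{equation}

In this section $X$ is a single partial flag variety of a vector space $R$. Its universal flag is $0=\mc S^0\subseteq\dots\subseteq\mc S^r=R$. Put $\mc Q^i=R/\mc S^i$, $\mc B^i=\mc S^i/\mc S^{i-1}$ and $\beta^i=\rank\mc B^i$. We call the bundles $\mc S^j/\mc S^i$ the \emph{subquotients}. The line bundles
$$\Theta=\bigotimes_i(\det\mc S^{i-1})^{\beta^i},\qquad\Theta'=\bigotimes_i(\det\mc Q^i)^{-\beta^i}$$
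multiply to $\bigotimes_{i<j}(\det\mc B^i)^{\beta^j}\otimes(\det\mc B^j)^{-\beta^i}$, which is the canonical bundle of $X$.

A bundle is \emph{polynomial of degree $d$} in a given family of bundles if it is a direct summand of a sum of $d$-fold tensor products of members of the family.

\begin{lemma}\label{L:van}{\ }
\begin{enumerate}
\item Let $\mc P$ be polynomial in the $(\mc S^i)^*$, and let $\mc N$ be polynomial of degree $d$ in the duals of subquotients. Then $H^j(X;\Theta\otimes\mc P\otimes\mc N)=0$ for $j>d$.
\item Let $\mc P$ be polynomial in the $\mc Q^i$, and let $\mc N$ be polynomial of degree $d$ in the subquotients. Then $H^j(X;\Theta'\otimes\mc P\otimes\mc N)=0$ for $j>d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) is part (1) for the flag of annihilators in $R^*$.

For (1), first let $d=0$ and use induction on $r$. If $r=1$, then $X$ is a point. Otherwise, forgetting $\mc S^1$ gives a Grassmann bundle $\pi:X\to\bar X$ with $\Theta=(\det\mc S^1)^{\beta^2}\otimes\pi^*\bar\Theta$, where $\bar\Theta$ is the corresponding bundle on $\bar X$. We may assume that $\mc P=S^\kappa(\mc S^1)^*\otimes\pi^*\bar{\mc P}$, with $\kappa$ a partition and $\bar{\mc P}$ polynomial in the remaining $(\mc S^i)^*$. The bundle $S^\kappa(\mc S^1)^*\otimes(\det\mc S^1)^{\beta^2}$ is a Schur functor of $(\mc S^1)^*$ whose weight has all entries at least $-\beta^2$. By \eqref{eq:Bott}, its derived direct image is zero or a polynomial bundle in $(\mc S^2)^*$ placed in degree $0$. The induction hypothesis now applies.

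In general we may assume that $\mc N$ is a tensor product of $d$ duals of subquotients. Each factor has a right resolution
$$0\to(\mc S^j/\mc S^i)^*\to(\mc S^j)^*\to(\mc S^i)^*\to0.$$
The tensor product of these is a right resolution of $\mc N$ of length at most $d$ by bundles polynomial in the $(\mc S^i)^*$. The claim follows from the case $d=0$.
\end{proof}

\section{Quiver Determinantal Varieties of Flags}\label{S:Qdet}
An arrow $a$ goes from $ta$ to $ha$, and $\ip{\gamma,\beta}=\sum_v\gamma_v\beta_v-\sum_a\gamma_{ta}\beta_{ha}$. Fix a flag type. Let $X=\prod_vX_v$, where $X_v$ is the variety of flags of dimensions $\gamma_v^i$ in $R_v=k^{\alpha_v}$. The bundles of Section \ref{S:flag} on $X_v$, and their pullbacks to $X$, carry a subscript $v$.

Let $Z\subseteq X\times\Rep_\alpha(Q)$ consist of the pairs in which the flag is a flag of subrepresentations. It is a vector subbundle $p:Z\to X$ of the trivial bundle; see \cite{R} or \cite{F3}. Its annihilator is
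$$\xi=\bigoplus_{a\in Q_1}\ \sum_i\mc S^i_{ta}\otimes(\mc Q^i_{ha})^*\ \subseteq\ \bigoplus_{a\in Q_1}R_{ta}\otimes R_{ha}^*.$$
Filtering by the second or by the first tensor factor, we get two filtrations of $\xi$. Their associated graded bundles are
\begin{equation}\label{eq:gr}
\text{(I)}\quad\bigoplus_{a,i}\mc S^{i-1}_{ta}\otimes(\mc B^i_{ha})^*,\qquad\qquad\text{(II)}\quad\bigoplus_{a,i}\mc B^i_{ta}\otimes(\mc Q^i_{ha})^*.
\end{equation}
The second projection $q$ maps $Z$ onto the closed irreducible subvariety $Y$. Let $h$ be the dimension of its general fibre, and put
$$e=\rank\xi-\dim X=-\sum_{i<j}\ip{\beta^i,\beta^j}.$$
Then $\dim Z=\dim\Rep_\alpha(Q)-e$, and $Y$ has codimension $e+h$.

For the rest of this section $r=2$, $\gamma^1=\gamma$ and $\beta^2=\beta$, so that $Y=\Rep_\gha(Q)$. As usual, $\hom_Q$ and $\ext_Q$ denote the dimensions of $\Hom$ and $\Ext^1$ between general representations. We write $\delta\hookrightarrow\gamma$ if every representation of dimension $\gamma$ has a subrepresentation of dimension $\delta$. Schofield \cite[Sections 3 and 5]{S} proved that $h=\hom_Q(\gamma,\beta)$ and
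\begin{equation}\label{eq:Sch}
\operatorname{codim}Y=\ext_Q(\gamma,\beta)=\max_{\delta\hookrightarrow\gamma}\,(-\ip{\delta,\beta}).
\end{equation}

\begin{lemma}\label{L:reduce}
There is $\delta\leqslant\gamma$ with $\Rep_{\delta\hookrightarrow\alpha}(Q)=\Rep_\gha(Q)$ and $\hom_Q(\delta,\alpha-\delta)=0$.
\end{lemma}

\begin{proof}
Choose a minimal $\delta$ attaining the maximum in \eqref{eq:Sch}, and let $N\in\Rep_\gamma(Q)$ be general. Every subrepresentation $N'$ of $N$ satisfies $\dim N'\hookrightarrow\gamma$. If $N_1\neq N_2$ were two subrepresentations of dimension $\delta$, then $\dim(N_1\cap N_2)+\dim(N_1+N_2)=2\delta$, and $\dim(N_1\cap N_2)$ would be a smaller maximizer. So $N$ has exactly one such subrepresentation, and counting dimensions gives $\ip{\delta,\gamma-\delta}=0$. Hence $-\ip{\delta,\alpha-\delta}=\ext_Q(\gamma,\beta)$.

The incidence variety for $\delta\hookrightarrow\alpha$ is thus irreducible of dimension $\dim Y$. Its image contains $Y$. So the image is $Y$, and the general fibre is finite.
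\end{proof}

The next statement shows that, for Kronecker quivers, the numerical test of \cite[Proposition 2.5]{F1} is not needed. The variety $Z_\delta$ in the proof is taken from there.

\begin{proposition}\label{P:bir}
If $\hom_{K_m}(\gamma,\beta)=0<\ext_{K_m}(\gamma,\beta)$, then $q$ is birational.
\end{proposition}

\begin{proof}
For $\delta\leqslant\gamma$ put $\epsilon=\gamma-\delta$ and $\zeta=\beta-\epsilon$. Let $Z_\delta$ be the variety of triples $(L,L',M)$, where $L,L'$ are $\gamma$-dimensional subrepresentations of $M$ with $\dim(L\cap L')=\delta$. If nonempty, it is a vector bundle over a $\GL_\alpha$-orbit in $X\times X$. So it is irreducible, and its dimension is $\dim\Rep_\alpha(K_m)+2\ip{\gamma,\beta}-\ip{\delta,\zeta}$ \cite[Lemma 2.4]{F1}.

Suppose that $q$ is not birational. Then $Z_\delta\to Z$, $(L,L',M)\mapsto(L,M)$, is dominant for some $\delta$ with $\epsilon\neq0$. It is generically finite because $q$ is. Comparing dimensions gives $\ip{\delta,\zeta}=\ip{\gamma,\beta}<0$. Expanding $\ip{\gamma,\beta}=\ip{\delta+\epsilon,\epsilon+\zeta}$, we get
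$$\ip{\delta,\epsilon}+\ip{\epsilon,\epsilon}+\ip{\epsilon,\zeta}=0.$$
For general $(L,M)\in Z$, both $L$ and $M/L$ are general. They contain $L\cap L'$ and $(L+L')/L$ respectively, so $\delta\hookrightarrow\gamma$ and $\epsilon\hookrightarrow\beta$. Therefore $\ip{\delta,\epsilon}\geqslant0$ and $\ip{\epsilon,\zeta}\geqslant0$, and so $\ip{\epsilon,\epsilon}\leqslant0$.

The last inequality forces $\epsilon_1,\epsilon_2>0$, while $\ip{\delta,\zeta}<0$ forces $\delta_1,\zeta_2>0$. On $K_m$ we have $\ip{x,y}/(x_1y_2)=x_2/x_1+y_1/y_2-m$. Hence
$$\frac{\ip{\delta,\zeta}}{\delta_1\zeta_2}=\frac{\ip{\delta,\epsilon}}{\delta_1\epsilon_2}+\frac{\ip{\epsilon,\zeta}}{\epsilon_1\zeta_2}-\frac{\ip{\epsilon,\epsilon}}{\epsilon_1\epsilon_2}\geqslant0,$$
which is a contradiction.
\end{proof}

\section{Main Construction}\label{S:Main}
We return to an arbitrary flag type, and let $A=k[\Rep_\alpha(Q)]$. By \cite[Theorem 5.1.2]{W}, a bundle $\mc V$ on $X$ gives a minimal complex of graded free $A$-modules with
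\begin{equation}\label{eq:F}
F_i(\mc V)=\bigoplus_{j\geqslant0}H^j\Big(X;\bigwedge^{i+j}\xi\otimes\mc V\Big)\otimes A(-i-j),\qquad H_{-j}(F_\bullet(\mc V))=H^j(Z;p^*\mc V).
\end{equation}
The homology groups are finitely generated $k[Y]$-modules. A \emph{maximal Cohen-Macaulay module} on $Y$ is a nonzero finitely generated graded $k[Y]$-module of depth $\dim Y$. It is \emph{Ulrich} if its minimal free resolution over $A$ is linear. In that case its number of generators is its rank times $\deg Y$ \cite{BHU}.

\begin{lemma}\label{L:acyclic}
Suppose that $F_\bullet(\mc V)$ is concentrated in degrees $[b,b+\ell]$. If $\ell<e+h$, then it is exact. If $\ell=e+h$, then $H_b$ is its only homology, and $H_b$ is zero or maximal Cohen-Macaulay on $Y$.
\end{lemma}

\begin{proof}
Let $\ell\leqslant e+h$. A minimal prime of the support of $\bigoplus_{i>b}H_i$ would have height at least $e+h\geqslant\ell$. After localizing at it, this contradicts the acyclicity lemma \cite[Lemma 20.11]{E}. So the complex resolves $H_b$. If $H_b\neq0$, then $e+h\leqslant\operatorname{grade}H_b\leqslant\operatorname{pd}H_b\leqslant\ell$. Both claims follow.
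\end{proof}

\begin{proposition}\label{P:range}
Let $\mc P$ be polynomial of degree $d$ in the $(\mc S_v^i)^*$, and let $\mc P'$ be polynomial of degree $d'$ in the $(\mc Q_v^i)^*$. Put $\mc V=\mc L\otimes\mc P\otimes\mc P'$.
\begin{enumerate}
\item We have $F_i(\mc V)=0$ unless $-d'\leqslant i\leqslant e+d$.
\item Suppose that $Q_0=Q_+\sqcup Q_-$ and that all arrows go from $Q_+$ to $Q_-$. If $\mc P$ involves only vertices of $Q_+$ and $\mc P'$ only vertices of $Q_-$, then only $j=\sum_{v\in Q_-}\dim X_v$ contributes to \eqref{eq:F}. Thus $F_\bullet(\mc V)$ is linear.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\mc P$ and $\mc P'$ are tensor products of the bundles named. Suppose that $H^j(X;\bigwedge^n\xi\otimes\mc V)\neq0$. We bound $j$ from both sides.

By definition,
$$\mc L=\bigotimes_v\Theta_v\otimes\bigotimes_{a,i}(\det\mc S^{i-1}_{ta})^{-\beta^i_{ha}}.$$
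By (I) in \eqref{eq:gr} and the Cauchy formula, $\bigwedge^n\xi\otimes\mc V$ is filtered by the bundles
$$\bigotimes_v\Theta_v\otimes\mc P\otimes\mc P'\otimes\bigotimes_{a,i}\Big(S^{\lambda(a,i)}\mc S^{i-1}_{ta}\otimes(\det\mc S^{i-1}_{ta})^{-\beta^i_{ha}}\Big)\otimes S^{\lambda(a,i)'}(\mc B^i_{ha})^*,$$
where $\sum|\lambda(a,i)|=n$ and $\lambda'$ denotes the conjugate partition. The last factor vanishes unless $\lambda(a,i)_1\leqslant\beta^i_{ha}$. In that case the factor in parentheses is polynomial in $(\mc S^{i-1}_{ta})^*$. So each filtration quotient is an external tensor product of bundles as in Lemma \ref{L:van}(1), and the degrees of the factors $\mc N$ add up to $n+d'$. The K\"unneth formula gives
\begin{equation}\label{eq:up}
j\leqslant n+d'.
\end{equation}

Next put
$$\mc L'=\bigotimes_v\Theta'_v\otimes\bigotimes_{a,i}(\det\mc Q^i_{ha})^{\beta^i_{ta}}.$$
Since $\det\xi^*=\bigotimes_a\bigotimes_{i<l}(\det\mc B^i_{ta})^{-\beta^l_{ha}}\otimes(\det\mc B^l_{ha})^{\beta^i_{ta}}$, we have $\mc L\otimes\mc L'=\omega_X\otimes\det\xi^*$. With $n'=\rank\xi-n$, Serre duality gives
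$$H^{\dim X-j}\Big(X;\bigwedge^{n'}\xi\otimes\mc L'\otimes\mc P^*\otimes(\mc P')^*\Big)\neq0.$$
By (II), this bundle is filtered by the bundles
$$\bigotimes_v\Theta'_v\otimes\mc P^*\otimes(\mc P')^*\otimes\bigotimes_{a,i}S^{\lambda(a,i)'}\mc B^i_{ta}\otimes\Big(S^{\lambda(a,i)}(\mc Q^i_{ha})^*\otimes(\det\mc Q^i_{ha})^{\beta^i_{ta}}\Big),$$
where $\sum|\lambda(a,i)|=n'$ and $\lambda(a,i)_1\leqslant\beta^i_{ta}$. The factors in parentheses and $(\mc P')^*$ are polynomial in the $\mc Q^i_v$. The remaining factors other than the $\Theta'_v$ have total degree $n'+d$ in the subquotients. Lemma \ref{L:van}(2) gives
\begin{equation}\label{eq:down}
\dim X-j\leqslant\rank\xi-n+d.
\end{equation}
Together, \eqref{eq:up} and \eqref{eq:down} say that $-d'\leqslant n-j\leqslant e+d$. This proves (1).

In the situation of (2), the first filtration has no factor $\mc N$ at a vertex of $Q_+$. Such a vertex contributes only $H^0$, so $j\leqslant\sum_{v\in Q_-}\dim X_v$. The second filtration has no factor $\mc N$ at a vertex of $Q_-$, so $\dim X-j\leqslant\sum_{v\in Q_+}\dim X_v$. These two inequalities determine $j$.
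\end{proof}

\begin{proof}[Proof of Theorem \ref{T:1}]
Choose any decomposition $Q_0=Q_+\sqcup Q_-$, and put
$$\mc U=\bigoplus_{v\in Q_+}\bigoplus_i(\mc S^i_v)^*,\qquad\mc U'=\bigoplus_{v\in Q_-}\bigoplus_i(\mc Q^i_v)^*,\qquad\mc V_{d,d'}=\mc L\otimes\mc U^{\otimes d}\otimes\mc U'^{\otimes d'}.$$
Let $\Phi\subseteq X$ be a general fibre of $q$. It is smooth and projective of pure dimension $h$. By generic flatness and base change,
$$\sum_j(-1)^j\rank_{k[Y]}H^j(Z;p^*\mc V)=\chi(\Phi;\mc V)$$
for each of the finitely many bundles $\mc V=\mc V_{d,d'}$ with $d+d'\leqslant h$.

If $d+d'<h$, then $F_\bullet(\mc V_{d,d'})$ is exact by Proposition \ref{P:range}(1) and Lemma \ref{L:acyclic}. So $\chi(\Phi;\mc V_{d,d'})=0$.

Now let $d+d'=h$. The same two results show that the only homology is $M_{d,d'}=H^{d'}(Z;p^*\mc V_{d,d'})$, and that it is zero or maximal Cohen-Macaulay. By the vanishing just proved, $\chi(\Phi;\mc V_{d,d'})$ does not change if we replace $\mc V_{d,d'}$ by the class
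$$[\mc L]\cdot([\mc U]-\rank\mc U)^d\cdot([\mc U']-\rank\mc U')^{d'}.$$
The Chern character of this class begins with $c_1(\mc U)^dc_1(\mc U')^{d'}$, in degree $h$. By Hirzebruch-Riemann-Roch,
\begin{equation}\label{eq:rank}
\rank M_{d,d'}=\int_\Phi c_1(\mc U)^d\,(-c_1(\mc U'))^{d'}.
\end{equation}
The class $c_1(\mc U)-c_1(\mc U')=\sum_{v,i}c_1((\mc S^i_v)^*)$ is ample. Its $h$th power has positive degree on $\Phi$, so \eqref{eq:rank} is nonzero for some $d+d'=h$.

Taking $Q_+=Q_0$ forces $d'=0$, and this proves (1). If $h=0$, then $\mc V_{0,0}=\mc L$ and \eqref{eq:rank} equals $\deg q$, which proves (2). For (3), let $Q_+$ be the set of sources and apply Proposition \ref{P:range}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:2}]
For $K_m$, with arrows from $1$ to $2$, the line weight $(w_1;w_2)$ stands for the bundle $(\det\mc Q_1)^{w_1}\otimes(\det\mc S_2^*)^{w_2}$. Here $\mc L=(\det\mc S_1)^{\beta_1-m\beta_2}\otimes(\det\mc S_2)^{\beta_2}$, which has weight $(m\beta_2-\beta_1;-\beta_2)$. Now combine Lemma \ref{L:reduce}, Proposition \ref{P:bir} and Theorem \ref{T:1}.
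\end{proof}

\begin{example}
The complex $F_\bullet(\mc L)$ need not be linear for other orientations. Take the quiver $1\to2\to3$ with $\alpha=(1,n,1)$, $\gamma=(1,1,0)$ and $n\geqslant3$. Then $q$ is birational and $Y$ is a quadric of rank $2n$. The ring $k[Y]$ is factorial, so its maximal Cohen-Macaulay modules of rank one are free. In particular they are not Ulrich.
\end{example}

\section{The Case of Kronecker Quivers}\label{S:Kron}
Let $Q=K_m$ and $r=2$, and let $g^\lambda_{\mu,\nu}$ denote the Kronecker coefficients. We say that partitions $\mu,\nu$ of the same size are \emph{linked} if $g^\lambda_{\mu,\nu}\neq0$ for some $\lambda$ with $\lambda_1\leqslant m$. Equivalently, $S^\mu V\otimes S^\nu W$ occurs in $\bigwedge(V\otimes W\otimes k^m)$ whenever it is nonzero. In particular, $\mu_1$ is then at most $m$ times the number of parts of $\nu$, and vice versa.

The terms of $F^\omega_\bullet$ are computed in \cite[Proposition 4.1]{F1}. That formula shows that $F_i^\omega\neq0$ if and only if there exist $0\leqslant s\leqslant\gamma_1$, $0\leqslant t\leqslant\beta_2$ and linked partitions $\mu,\nu$ of size $i+\beta_1s+\gamma_2t$, with at most $\gamma_1$ and $\beta_2$ parts respectively, such that
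\begin{equation}\label{eq:strand}
\mu_s\geqslant s+w_1+\beta_1,\quad\mu_{s+1}\leqslant s+w_1,\quad\nu_t\geqslant t+w_2+\gamma_2,\quad\nu_{t+1}\leqslant t+w_2.
\end{equation}
Conditions on $\mu_0,\nu_0,\mu_{\gamma_1+1}$ and $\nu_{\beta_2+1}$ are void.

For $s,t,x,y\geqslant0$, let $\rho(s,x;t,y)$ be the rank of
$$\sum_{a=1}^mC_a\otimes D_a:\ k^s\otimes k^x\to k^y\otimes k^t$$
for general maps $C_a:k^s\to k^y$ and $D_a:k^x\to k^t$. We put $\rho=0$ if $x$ or $y$ is negative, and we write $z_+=\max(z,0)$.

\begin{definition}\label{D:iota}
Fix $\omega=(w_1;w_2)$. For $0\leqslant s\leqslant\gamma_1$ and $0\leqslant t\leqslant\beta_2$, put
$$x=s+w_1,\qquad y=t+w_2,\qquad\bar x=(x+\beta_1)_+,\qquad\bar y=(y+\gamma_2)_+.$$
The pair $(s,t)$ is \emph{admissible} if the following hold:
\begin{enumerate}
\item[(a)] $x\geqslant0$ unless $s=\gamma_1$, and $y\geqslant0$ unless $t=\beta_2$;
\item[(b)] $\rho(s,\bar x-mt;\beta_2-t,y)=s(\bar x-mt)_+$;
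\item[(c)] $\rho(\gamma_1-s,x;t,\bar y-ms)=t(\bar y-ms)_+$.
\end{enumerate}
With the convention $\min\emptyset=\infty$, we define
$$\iota(\omega)=\min_{(s,t)\text{ admissible}}\big(s(\bar x-\beta_1)+t(\bar y-\gamma_2)-\rho(s,\bar x;t,\bar y)\big).$$
\end{definition}

The number $\rho$ is the quantum max-flow of the bridge graph studied in \cite{GLS}. It can be computed by Schofield's recursion \eqref{eq:Sch}, as follows.

\begin{lemma}
For $s,t,x,y\geqslant0$ we have
$$\rho(s,x;t,y)=\begin{cases}t\min(y,ms)&\text{if }x\geqslant mt,\\ sx-\ext_{K_m}\big((s,y),(mt-x,t)\big)&\text{if }x\leqslant mt.\end{cases}$$
\end{lemma}

\begin{proof}
If $x\geqslant mt$, then $(D_a):k^x\to(k^t)^m$ is onto. So the image of $\sum C_a\otimes D_a$ is $(\sum_a\operatorname{im}C_a)\otimes k^t$.

If $x\leqslant mt$, let $M$ be the representation given by the $C_a$. Let $N$ be the representation with $N_2=k^t$ and $N_1=\ker\big((D_a^T):(k^t)^m\to k^x\big)$. Both are general. The space $\Ext^1(M,N)$ is the cokernel of
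$$\Hom(M_1,N_1)\oplus\Hom(M_2,N_2)\to\Hom(M_1,N_2^m).$$
Dividing out the first summand, we see that it is the cokernel of the map $\Hom(k^y,k^t)\to\Hom(k^s,k^x)$, $\phi\mapsto\sum_aD_a^T\phi\,C_a$. This map is the transpose of $\sum C_a\otimes D_a$.
\end{proof}

Often no recursion is needed. By \cite{CHK}, $\ext_{K_m}(\theta,\eta)=(-\ip{\theta,\eta})_+$ whenever one of the two general representations is semistable.

To prove Theorem \ref{T:3}, we turn linkage into a question about minors. Let $C_a,D_a$ now be large square matrices of indeterminates. Let $T$ be the matrix whose rows and columns are indexed by cells, with entries
$$T_{(i,l),(j,u)}=\sum_{a=1}^m(C_a)_{ui}(D_a)_{jl}.$$
For sets $I,J$ of cells, let $T_{I,J}$ be the corresponding submatrix, and let $\rk(I,J)$ be its rank over the field of rational functions. We identify a partition with its Young diagram, so that $\rk((x^s),(y^t))=\rho(s,x;t,y)$.

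The next lemma is a version of the description of semi-invariants by determinants \cite{DW,SV}. See \cite{F2} for the relation between such semi-invariants and Kronecker coefficients. We give a direct proof.

\begin{lemma}\label{L:minor}
Two partitions $\mu,\nu$ of $n$ are linked if and only if $\det T_{\mu,\nu}\neq0$.
\end{lemma}

\begin{proof}
Let $V,V',W,W'$ have bases indexed by $i,l,j,u$ respectively, and let $E=k^m$. Taking minors of $T$ defines a map
$$\psi:\bigwedge^n(V\otimes V')\otimes\bigwedge^n(W\otimes W')\to\Sym^n(V\otimes W'\otimes E)\otimes\Sym^n(V'\otimes W\otimes E^*),$$
which is equivariant for $H=\GL(V)\times\GL(V')\times\GL(W)\times\GL(W')$. The source is multiplicity free, with summands $S^\mu V\otimes S^{\mu'}V'\otimes S^\nu W\otimes S^{\nu'}W'$. The highest weight vector of such a summand is the wedge of the cells of $\mu$ tensored with the wedge of the cells of $\nu$. It maps to $\pm\det T_{\mu,\nu}$.

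Up to a nonzero scalar, $\psi$ embeds the exterior powers in tensor powers, tensors with the identity in $E^{\otimes n}\otimes(E^*)^{\otimes n}$, and symmetrizes. We apply Schur-Weyl duality, writing $S_\mu$ for the Specht modules. The summand indexed by $(\mu,\nu)$ corresponds to the tensor product of the sign-isotypic lines in $S_\mu\otimes S_{\mu'}$ and $S_\nu\otimes S_{\nu'}$. Each of these lines is spanned by a nondegenerate tensor. They therefore identify $S_{\mu'}\otimes S_\nu\otimes(E^*)^{\otimes n}$ with the dual of the $\mathfrak S_n$-module $U=S_\mu\otimes S_{\nu'}\otimes E^{\otimes n}$.

On this summand, $\psi$ is given by the projection of $\operatorname{id}_U\in U\otimes U^*$ to $U^{\mathfrak S_n}\otimes(U^*)^{\mathfrak S_n}$. That projection is the identity of $U^{\mathfrak S_n}=\bigoplus_\lambda g^\lambda_{\mu,\nu}S^{\lambda'}E$. It is nonzero exactly when $\mu$ and $\nu$ are linked.
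\end{proof}

\begin{proposition}\label{P:interval}
Let $\mu^-\subseteq\mu^+$ and $\nu^-\subseteq\nu^+$ be partitions. A linked pair with $\mu^-\subseteq\mu\subseteq\mu^+$ and $\nu^-\subseteq\nu\subseteq\nu^+$ exists if and only if
\begin{equation}\label{eq:feas}
\rk(\mu^-,\nu^+)=|\mu^-|\quad\text{and}\quad\rk(\mu^+,\nu^-)=|\nu^-|.
\end{equation}
In that case the sizes of such pairs are exactly the integers $n$ with
$$|\mu^-|+|\nu^-|-\rk(\mu^-,\nu^-)\leqslant n\leqslant\rk(\mu^+,\nu^+).$$
\end{proposition}

\begin{proof}
Call a submatrix $T_{I,J}$ \emph{allowed} if $\mu^-\subseteq I\subseteq\mu^+$ and $\nu^-\subseteq J\subseteq\nu^+$. Here $I$ and $J$ need not be Young diagrams. We first show that a linked pair of size $n$ exists if and only if some allowed $n\times n$ minor is nonzero. One direction is Lemma \ref{L:minor}.

For the other, consider the span of the allowed $n\times n$ minors. A simple raising operator of $H$ takes a minor to a signed sum of minors, in each of which one cell has moved one step up or to the left. The new cell is still in $\mu^+$ or $\nu^+$. If the old cell was in $\mu^-$ or $\nu^-$, then the new cell was already present, and that term vanishes. So the span is stable under a Borel subgroup of $H$.

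If the span is nonzero, it thus contains a highest weight vector of the image of $\psi$. This vector is a multiple of some nonzero $\det T_{\mu,\nu}$, and it has the same weight as some allowed minor $\det T_{I,J}$. So $\mu_i$ is the number of cells of $I$ in row $i$, whence $\mu^-\subseteq\mu\subseteq\mu^+$. Likewise $\nu^-\subseteq\nu\subseteq\nu^+$. By Lemma \ref{L:minor}, the pair $\mu,\nu$ is linked.

The rest is linear algebra. An invertible allowed submatrix of size $n$ clearly forces \eqref{eq:feas} and $n\leqslant\rk(\mu^+,\nu^+)$. Conversely, assume \eqref{eq:feas}. Extend $\mu^-$ to a basis $I$ of the rows of $T_{\mu^+,\nu^+}$, and $\nu^-$ to a basis $J$ of its columns. Then $T_{I,J}$ is invertible of size $\rk(\mu^+,\nu^+)$.

Finally, let $T_{I,J}$ be any invertible allowed submatrix, of size $n$. Consider the block of its inverse with rows $J\setminus\nu^-$ and columns $I\setminus\mu^-$. Multiplication by $T_{I,J}$ identifies the kernel of $T_{\mu^-,\nu^-}$ with the kernel of this block. So the block has rank
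$$n-|\mu^-|-|\nu^-|+\rk(\mu^-,\nu^-).$$
This gives the lower bound for $n$. If the rank is positive, the block has a nonzero entry. By Cramer's rule, that entry gives a nonzero allowed minor of size $n-1$. Hence every size in the stated range occurs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:3}]
Fix $(s,t)$, and use the notation of Definition \ref{D:iota}. Condition (a) is necessary for \eqref{eq:strand}, so we assume it. Choose an integer $b$ larger than $m\gamma_1$, $m\beta_2$, $\bar x$ and $\bar y$. For linked pairs, \eqref{eq:strand} and the bounds on the numbers of parts say exactly that
$$\mu^-:=(\bar x^s)\subseteq\mu\subseteq\mu^+:=(b^s,x^{\gamma_1-s}),\qquad\nu^-:=(\bar y^t)\subseteq\nu\subseteq\nu^+:=(b^t,y^{\beta_2-t}).$$

The transpose of $T_{\mu^-,\nu^+}$ is a map
$$k^s\otimes k^{\bar x}\to(k^b\otimes k^t)\oplus(k^y\otimes k^{\beta_2-t}),$$
where the second summand is absent if $t=\beta_2$. Its first component is $\sum C_a\otimes D'_a$, with $D'_a$ the first $t$ rows of $D_a$. Since $b\geqslant ms$, the map $(C_a):(k^s)^m\to k^b$ is injective. So the first component has kernel $k^s\otimes K$, where $K=\bigcap_a\ker D'_a$ has dimension $(\bar x-mt)_+$. The second component involves only the other rows of the $D_a$, which are independent of $K$. Its rank on $k^s\otimes K$ is therefore $\rho(s,\bar x-mt;\beta_2-t,y)$. Thus the first equality in \eqref{eq:feas} is condition (b). By symmetry, the second is condition (c).

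By Proposition \ref{P:interval}, the pair $(s,t)$ contributes to $F^\omega_\bullet$ exactly when it is admissible. The least size that it then contributes is $s\bar x+t\bar y-\rho(s,\bar x;t,\bar y)$. Subtracting $\beta_1s+\gamma_2t$ proves the formula for $\min\{i\mid F_i^\omega\neq0\}$.

The bundle of weight $\omega^\vee$ is $\omega_X\otimes\det\xi^*$ tensored with the inverse of the bundle of weight $\omega$. By Serre duality, $F_i^\omega\neq0$ if and only if $F^{\omega^\vee}_{e-i}\neq0$; see also \cite[Section 4]{F1}. So the two conditions of the theorem say that $F^\omega_\bullet$ is nonzero and concentrated in degrees $[0,e+h]$. They are necessary, because $F_\bullet^\omega$ is minimal and $e+h=\operatorname{codim}Y$. They are sufficient by Lemma \ref{L:acyclic}, because a nonzero bounded minimal complex is not exact.
\end{proof}

\begin{example}\label{ex:K5}
Take $m=5$, $\alpha=(4,5)$ and $\gamma=(1,3)$, so that $h=0$ and $e=1$. The second coordinates of $\omega$ and $\omega^\vee$ add up to $0$, and $\gamma_2=3$. So no weight satisfies the hypothesis of \cite[Theorem 0.1]{F1}.

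For $\omega=(1;2)$ the only admissible pair is $(0,0)$, and $\iota(\omega)=0$. For $\omega^\vee=(5;-2)$ the only admissible pair is $(1,2)$. There $\bar x=9$, $\bar y=3$ and $\rho(1,9;2,3)=6$, so $\iota(\omega^\vee)=0$. Hence $\omega$ gives a maximal Cohen-Macaulay module, in agreement with the computation in \cite[Example 5.4]{F1}.
\end{example}

\section{Applications}

\subsection{Degrees and codimension 1 cases}
Assume that $\hom_{K_m}(\gamma,\beta)=0<\ext_{K_m}(\gamma,\beta)$, and put $w=m\beta_2-\beta_1$. For $\omega=(w;-\beta_2)$, the conditions \eqref{eq:strand} force $s=0$ and $t=\beta_2$. By \cite[Proposition 4.1]{F1}, the linear resolution of Theorem \ref{T:2} has terms
$$F_i^\omega=\bigoplus_{\lambda,\mu,\nu}S^{(w^{\beta_1},\mu)}R_1\otimes S^{\nu-(\gamma_2^{\beta_2})}R_2^*\otimes g^\lambda_{\mu,\nu}S^{\lambda'}k^m\otimes A(-i-\beta_2\gamma_2).$$
Here $\lambda,\mu,\nu$ are partitions of $i+\beta_2\gamma_2$, with $\mu\subseteq(w^{\gamma_1})$, and $\nu\supseteq(\gamma_2^{\beta_2})$ has at most $\beta_2$ parts. The module has rank one, so we obtain a degree formula without signs:
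\begin{equation}\label{eq:deg}
\deg\Rep_\gha(K_m)=\sum_{\mu\subseteq(w^{\gamma_1})}\sum_\lambda g^\lambda_{\mu,(\gamma_2^{\beta_2})}\cdot\dim S^{(w^{\beta_1},\mu)}k^{\alpha_1}\cdot\dim S^{\lambda'}k^m.
\end{equation}

When $\Rep_\gha(K_m)$ is a hypersurface, its irreducible equation is called a \emph{hyper-polynomial of quiver type}. Fei observed that linear determinantal formulas exist for $2\leqslant m,\alpha_1,\alpha_2\leqslant5$. They exist in general.

\begin{corollary}
Every hyper-polynomial of quiver type is the determinant of a square matrix of linear forms. For any source-sink quiver and any flag type such that $Y$ is a hypersurface, some power of the equation of $Y$ is such a determinant.
\end{corollary}

\begin{proof}
An Ulrich module $M$ on a hypersurface $Y$ is presented by a square matrix of linear forms. Its determinant vanishes only on $Y$, and to order $\rank M$. Apply Theorems \ref{T:2} and \ref{T:1}(3).
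\end{proof}

\begin{example}
In Example \ref{ex:K5} the weight of Theorem \ref{T:2} is $(7;-2)$. Omitting the grading, the resolution is
$$S^{(7^3,6)}R_1\otimes S^{(2^3)}k^5\otimes A\ \longleftarrow\ S^{(7^4)}R_1\otimes R_2^*\otimes S^{(2^3,1)}k^5\otimes A.$$
The two ranks are $4\cdot50$ and $5\cdot40$. For the other three hypersurfaces in \cite[Example 5.4]{F1}, formula \eqref{eq:deg} gives $3\cdot8$, $5\cdot6$ and $4\cdot20$. These values agree with the degrees $200$, $24$, $30$ and $80$ found there.
\end{example}

\subsection{Orbit closures and Harder-Narasimhan strata}

\begin{corollary}
Each of the following varieties supports a maximal Cohen-Macaulay module of rank one:
\begin{enumerate}
\item an orbit closure in $\Rep_\alpha(Q)$, where $Q$ is a Dynkin quiver;
\item the closure of a Harder-Narasimhan stratum in $\Rep_\alpha(Q)$, for any quiver and any slope function.
\end{enumerate}
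If $Q$ is a source-sink quiver, the module can be taken to be Ulrich.
\end{corollary}

\begin{proof}
By Theorem \ref{T:1}, it is enough to find a flag type for which the variety is $Y$ and $q$ is birational. For (1) this is Reineke's desingularization theorem \cite{R}. For (2), let the $\beta^i$ form the Harder-Narasimhan type of the stratum. The points of $Z$ at which all successive quotients are semistable form a nonempty open set. Since the Harder-Narasimhan filtration is unique, $q$ maps this set bijectively onto the stratum.
\end{proof}

Orbit closures are themselves Cohen-Macaulay in types $\mathbb A$ and $\mathbb D$ \cite{BZ}, and in type $\mathbb E$ when they arise from $r=2$ \cite{LW}. Part (1) applies to every orbit closure of type $\mathbb E$, but it does not decide whether the coordinate ring is Cohen-Macaulay.

\end{document}
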